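# Mutual Influence Regression Without Weight Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mutual influence regression model explains how actors affect one another through weight matrices that the analyst must supply. We show that, when similarity is symmetric, the weight matrix can instead be learned from the responses alone. Let the weight matrix be the row-normalized version of an unknown symmetric similarity matrix, and let the errors be uncorrelated with unknown, unequal variances. We prove that the covariance matrix of the responses globally identifies the influence parameter, the weight matrix and all of the variances, provided that no actor is dominant. This condition can be read off the covariance matrix, and an eight-actor example shows that it cannot be dropped. Identification needs no covariates, instruments, sparsity or non-normality. We then obtain error bounds that allow the number of actors $n$ to far exceed the number of periods $T$. Under equal variances, a convex program estimates the whole influence matrix with squared error per actor of order $\sqrt{\log n/T}$. This improves to $s\log n/T$ on well-connected networks of degree $s$. Both rates are minimax optimal.

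## 1. Introduction

When the actors in a panel respond to each other, an analysis has to say who responds to whom. Spatial and network autoregressions settle this with a weight matrix chosen in advance. For funds, firms or students there is often no map and no list of links, so the conclusions rest on a guess. Manski (1993) asked whether reference groups could be inferred from observed behavior, and was pessimistic.

Let $Y_t\in\mathbb R^n$ collect the responses of $n$ actors at time $t=1,\dots,T$. Fan, Lan, Zou and Tsai (2022) start from
$$Y_t=B_tY_t+\epsilon_t, \tag{1.1}$$
where the mutual influence matrix $B_t$ has zero diagonal and $\mathrm{cov}(\epsilon_t)=\sigma^2I$. Their mutual influence regression (MIR) model takes $B_t$ to be a linear combination of known weight matrices. Each is obtained by row-normalizing a symmetric similarity matrix, which is built from a chosen attribute, kernel and threshold.

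We keep the form of such a weight matrix but treat the similarities as unknown:
$$Y_t=\lambda WY_t+\epsilon_t,\qquad W=D^{-1}A. \tag{1.2}$$
Here $A$ is symmetric and nonnegative with zero diagonal, and the diagonal matrix $D$ holds its row sums. This is also the spatial autoregressive, or linear-in-means, model on an unobserved undirected network. Two questions arise. (i) Do the responses determine $\lambda$ and $W$? (ii) If so, how accurately can they be estimated when $n$ is large?

Earlier answers need further information.

- Graham (2008) and Rose (2017) identify peer effects from covariances when the groups or the network are known.
- Lam and Souza (2020) estimate unknown weights with the help of instruments. De Paula, Rasul and Souza (2025) identify an unknown directed network from the reduced-form coefficients of an exogenous covariate. They also point out that the zeros of the precision matrix do not give $W$.
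- Without covariates, Bhattacharjee and Jensen-Butler (2013) obtain identification when $W$ itself is symmetric; see also the moment estimator of Beenstock and Felsenstein (2012). Rayas, Anguluri and Dasarathy (2022) give a convex estimator for a sparse symmetric system with known error covariance. These are the closest results to ours. However, row normalization destroys symmetry as soon as two linked actors have different degrees.
- Equal error variances identify acyclic graphs (Peters and Bühlmann, 2014) and, generically, certain cyclic graphs without reciprocal links (Drton, Hollering and Wu, 2023). In (1.2), every link is reciprocal.
- Methods based on independent components allow feedback but require non-normal errors (Lacerda et al., 2008; Oh, Han and Park, 2026).

This article makes two contributions. The first answers question (i) with arbitrary unknown error variances. The model then has exactly as many parameters as the covariance matrix has distinct entries. We prove that it is globally identified whenever the precision matrix has nonnegative row sums, and that it is not identified in general. The proof is a comparison principle for two candidate models. It is quantitative, and gives an error bound for $\lambda$ that depends on $n$ only logarithmically for networks of bounded degree.

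The second answers question (ii) under the equal-variance assumption of MIR. We construct a convex estimator of the whole influence matrix and prove that it is minimax optimal, both without sparsity and over sparse networks with a spectral gap.

Section 2 treats identification and Section 3 treats estimation. Section 4 allows time variation and several similarity matrices, and Section 5 concludes. The technical conditions and all proofs are in the Appendix.

## 2. Model and Identification

### 2.1. Model and Notation

For a matrix $M$, let $\|M\|$, $\|M\|_F$ and $\|M\|_R$ be the spectral, Frobenius and maximum absolute row-sum norms. Put $|M|_1=\sum_{i,j}|M_{ij}|$ and $|M|_\infty=\max_{i,j}|M_{ij}|$. The sign $\le$ is entrywise, $\preceq$ is the positive semidefinite order, and $\mathbf 1$ is the vector of ones.

In (1.2), let $\epsilon_t$ have mean zero and covariance $V=\mathrm{diag}(\sigma_1^2,\dots,\sigma_n^2)$. The parameter space $\Theta$ consists of all $\theta=(\lambda,W,V)$ with $0<\lambda<1$, all $\sigma_i^2>0$, and $W=D^{-1}A$ as in (1.2) with positive degrees $d_i=\sum_jA_{ij}$. The covariance matrix $\Sigma=\Sigma(\theta)$ of $Y_t$ has inverse
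$$\Omega=(I-\lambda W)^\top V^{-1}(I-\lambda W). \tag{2.1}$$
For normal errors, $\Sigma$ is all that the data can reveal. Since $A$ matters only up to scale, $\theta$ has $n(n+1)/2$ free coordinates, as does $\Sigma$.

We say that *no actor is dominant* if
$$\lambda\sum_{i=1}^nW_{ij}\,\sigma_j^2/\sigma_i^2\le1\qquad\text{for }j=1,\dots,n. \tag{2.2}$$
Under equal variances, this says that the total direct influence exerted by each actor is at most one. For any $W$ and $V$, it holds when $\lambda$ is small enough. It holds for all $\lambda<1$ when $d_i\sigma_i^2$ is constant, and more generally whenever $\lambda d_j\sigma_j^2\le d_i\sigma_i^2$ for all linked $i$ and $j$.

Because $W\mathbf 1=\mathbf 1$,
$$(\Omega\mathbf 1)_j=(1-\lambda)\sigma_j^{-2}\Big(1-\lambda\sum_iW_{ij}\sigma_j^2/\sigma_i^2\Big). \tag{2.3}$$
Hence (2.2) is equivalent to $\Sigma^{-1}\mathbf 1\ge0$, which can be checked without knowing $\theta$.

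### 2.2. Global Identification

**Theorem 1.** *Let $\theta\in\Theta$ satisfy (2.2). If $\theta'\in\Theta$ and $\Sigma(\theta')=\Sigma(\theta)$, then $\theta'=\theta$. Moreover, no model of the form (1.2) with diagonal error covariance and influence parameter in $(-1,0]$ has covariance $\Sigma(\theta)$.*

The theorem holds for every $n$ and every network, whether dense or sparse, connected or not. There is no exceptional set of parameter values. If (1.2) also contains individual fixed effects or exogenous covariates, the theorem applies to the covariance of the reduced-form errors.

One might expect (2.2) to be an artifact of the proof. The next result shows that some such condition is needed.

**Theorem 2.** *For $n=8$ there are distinct $\theta,\theta'\in\Theta$ with $\Sigma(\theta)=\Sigma(\theta')$. In both, all off-diagonal weights are positive.*

The example has three tightly linked pairs and two dominant actors with very large error variances.

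## 3. Parameter Estimation

Fix $K\ge2$. Throughout, $c$ and $C$ denote positive constants that depend only on $K$ unless stated otherwise. For $\alpha\in(0,1)$, let
$$\hat\Sigma=T^{-1}\sum_{t=1}^TY_tY_t^\top,\qquad \delta=C_0\sqrt{\log(n/\alpha)/T},$$
where $C_0$ is the constant in Lemma 1.

Let $\Theta(K,s)$ be the compact set of $\theta\in\Theta$ such that

- $1/K\le\lambda\le1-1/K$ and $1/K\le\sigma_i^2\le K$;
- $A$ can be chosen with $1\le d_i\le K$;
- each actor has at most $s$ links.

The choice $s=n-1$ imposes no sparsity.

### 3.1. Unknown Variances

Let $\hat\theta=(\hat\lambda,\hat W,\hat V)$ minimize $|\Sigma(\theta')-\hat\Sigma|_\infty$ over $\theta'\in\Theta(K,s)$. Let $\tau$ be the least positive integer such that every entry of $I+W+\dots+W^\tau$ is at least $1/(2Kn)$. It is finite exactly when the network is connected.

**Theorem 3.** *Assume Condition (C1) in Appendix A, and let $\theta\in\Theta(K,s)$ satisfy (2.2). With probability at least $1-\alpha$, the following hold.*

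*(i) $|\hat\lambda-\lambda|\le Cs^2\delta$.*

*(ii) If the network is connected and the left side of (2.2) is at most $1-1/K$ for all $j$, then*
$$n^{-1}|\hat W-W|_1+n^{-1}|\hat V-V|_1\le C^\tau s^2\delta.$$

Thus $\lambda$ is consistently estimable once $T\gg s^4\log n$, although neither the network nor the variances are known. For fixed $n$, part (ii) gives root-$T$ consistency of all the parameters.

For growing $n$, suppose that all eigenvalues of $W$ but one have modulus at most $\varrho<1$. Then $|(W^k)_{ij}-d_j/\sum_ld_l|\le\sqrt K\varrho^k$, so $\tau\le\lceil\log(2K^{3/2}n)/\log(1/\varrho)\rceil$. If $\varrho\to0$ and $s=n^{o(1)}$, part (ii) gives consistency for the whole network from $n^{o(1)}$ periods.

### 3.2. A Convex Estimator under Equal Variances

Now let $V=\sigma^2I$ with $\sigma^2$ unknown, as in MIR. Condition (2.2) is no longer needed, and the model can be enlarged. Let $Y_t=BY_t+\epsilon_t$ with $B$ in
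$$\mathcal R(K)=\big\{B:\ B_{ii}=0,\ \|B\|_R\le1-1/K,\ d_iB_{ij}=d_jB_{ji}\text{ for some }d\in[1,K]^n\big\}.$$
This class contains $\lambda W$ for every $\theta\in\Theta(K,s)$. It also allows negative weights and actor-specific influence parameters.

Least squares minimizes the trace of the residual covariance, and it is inconsistent here because of simultaneity. Weighting the trace by the positive definite matrix $P\propto(I-B)D^{-1}$ removes this bias. Although $P$ is unknown, at the true $B$ the residual covariance is $\sigma^2I$, so all weight matrices with the same trace give the same value. We can therefore maximize over them.

Accordingly, let $\nu=8K\delta$ and define
$$F(B',P')=\mathrm{tr}\{P'(I-B')\hat\Sigma(I-B')^\top\}+\nu|B'|_1-\nu|P'|_1,$$
$$\hat B\in\arg\min_{B'\in\mathcal B}\ \max_{P'\in\mathcal P}F(B',P'), \tag{3.1}$$
where
$$\mathcal B=\{B':B'_{ii}=0,\ \|B'\|_R\le1\},\qquad \mathcal P=\{P'\succeq0:\mathrm{tr}P'=n,\ \|P'\|_R\le2K\}.$$

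The function $F$ is convex in $B'$ and concave in $P'$. Dualizing the inner maximum and taking a Schur complement turns (3.1) into a semidefinite program, which can be solved to any prescribed accuracy in polynomial time. The inner maximum is a version of the sparse eigenvalue relaxation of d'Aspremont et al. (2007). The choice of $P$ reflects the classical extremal property of the polar decomposition (Fan and Hoffman, 1955).

Let $\gamma$ denote one minus the second largest eigenvalue of $W$.

**Theorem 4.** *Assume Condition (C1) with $V=\sigma^2I$. With probability at least $1-\alpha$, the following hold.*

*(i) If $B\in\mathcal R(K)$, then*
$$n^{-1}\|\hat B-B\|_F^2\le C\sqrt{\frac{\log(n/\alpha)}T}.$$

*(ii) If $B=\lambda W$ with $\theta\in\Theta(K,s)$ and $\gamma>0$, then also*
$$n^{-1}\|\hat B-B\|_F^2\le C\,\frac{s\log(n/\alpha)}{\gamma^2T}.$$

The estimator uses neither $s$ nor $\gamma$, and no incoherence or minimum signal condition is imposed. With at most $s$ links per actor, $n^{-1}\|\lambda W\|_F^2\ge\lambda^2/s$. So the relative error vanishes once $T\gg s^2\log n$, whatever the shape of the network.

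### 3.3. Optimality

**Theorem 5.** *Let the errors be independent standard normal, let $\lambda=1/2$, and let $\tilde B$ be any estimator of $B=\lambda W$.*

*(i) Fix $a\in(0,1)$. Suppose that $n\ge n_0(a)$, $s\ge5$, $T\ge\log n$ and $\min(s,\sqrt T)\le n^a$. Then there is $\theta\in\Theta(2,s)$ with $\gamma\ge1/20$ such that, with probability at least $1/2$,*
$$n^{-1}\|\tilde B-B\|_F^2\ge c_a\min\Big\{\sqrt{\frac{\log n}T},\ \frac{s\log n}T\Big\},$$
*where $c_a>0$ depends only on $a$.*

*(ii) If $n\ge5$ and $T\le n^3$, there is $\theta\in\Theta(2,2)$, whose links form a known cycle, such that $n^{-1}E\|\tilde B-B\|_F^2\ge cT^{-2/3}$.*

Part (i) shows that both rates in Theorem 4 are minimax optimal in the stated range, the second for $\gamma$ bounded away from zero. Part (ii) shows that the fast rate fails without a spectral gap, even when the links are known and only their weights are not.

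## 4. Time-Varying Influence and Several Similarity Matrices

In MIR, $B_t$ changes with time and may combine several separately normalized matrices. Such a combination need not lie in $\mathcal R(K)$. The convex estimator tolerates both features.

Suppose that $\|B_t-B_u\|_R\le K(|t-u|/T)^\chi$ for some $\chi\in(0,1]$. Compute $\hat B_t$ from (3.1), using the sample covariance of $m$ consecutive periods that include $t$, and replacing $\delta$ by
$$\delta_m=C_0\sqrt{\log(n/\alpha)/m}+2K^5(m/T)^\chi.$$

**Theorem 6.** *In model (1.1), assume Condition (C1) with $V=\sigma^2I$, and Condition (C2) for every $B_u$. If $m\ge\log(n/\alpha)$, then for each $t$, with probability at least $1-\alpha$,*
$$n^{-1}\|\hat B_t-B_t\|_F^2\le C\delta_m+Cn^{-1}\min_{B^\circ\in\mathcal R(K)}\|B_t-B^\circ\|_F^2.$$

For fixed $\alpha$ and the best $m$, the first term is of order $(\log n/T)^{\chi/(2\chi+1)}$. The second term is the price of departing from symmetric similarity.

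## 5. Conclusion

Symmetric similarity and row normalization are usually regarded as conventions for building a weight matrix. We have shown that, in the absence of dominant actors, they determine it. Under equal error variances, it can also be estimated optimally by convex programming.

Four questions remain open. First, Theorems 1 and 2 do not describe the exact set of identified parameters. Second, the estimator in Theorem 3 solves a nonconvex problem, and we do not claim that its rate is optimal. Third, for bounded degrees without a spectral gap, our bounds leave the range between $T^{-2/3}$ and $\sqrt{\log n/T}$. Fourth, we assume errors that are uncorrelated across actors, which excludes common shocks.

## Appendix

### Appendix A: Technical Conditions and Useful Lemmas

**(C1)** The vectors $\epsilon_1,\dots,\epsilon_T$ are independent, with mean zero and a common diagonal covariance $V$. In addition, $1/K\le\sigma_i^2\le K$, $E\exp(\epsilon_{it}^2/K^2)\le2$ and $T\ge\log(n/\alpha)$.

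**(C2)** The matrix $B$ has zero diagonal, $\|B\|_R\le1-1/K$, $\|I-B\|\le K^2$ and $\|(I-B)^{-1}\|\le K^2$.

Every $B\in\mathcal R(K)$ satisfies (C2). Indeed, $\Delta=I-B$ has $\Delta^\top=D\Delta D^{-1}$, so
$$\|\Delta\|_R\le2,\quad\|\Delta^{-1}\|_R\le K,\quad\|\Delta^\top\|_R\le2K,\quad\|\Delta^{-\top}\|_R\le K^2, \tag{A.1}$$
and $\|M\|^2\le\|M\|_R\|M^\top\|_R$ for any $M$.

**Lemma 1.** *Assume (C1) in model (1.1), with $\|B_t\|_R\le1-1/K$ for all $t$. There is $C_0=C_0(K)$ such that $|\hat\Sigma-E\hat\Sigma|_\infty\le\delta$ with probability at least $1-\alpha$.*

*Proof.* Since $\|(I-B_t)^{-1}\|_R\le K$, each $Y_{it}$ has sub-Gaussian norm at most $K^2$. The products $Y_{it}Y_{jt}$ are therefore sub-exponential. Apply Bernstein's inequality (Vershynin, 2018, Theorem 2.8.1) and a union bound over $(i,j)$. ∎

For $\theta\in\Theta$ and a choice of $A$, put
$$L=D-\lambda A,\qquad G=L^{-1},\qquad X=\mathrm{diag}(x_i)=D^{-2}V^{-1}.$$
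The matrix $L$ is symmetric and strictly diagonally dominant, hence positive definite. With $d=(d_1,\dots,d_n)^\top$, we have
$$\Omega=LXL,\qquad L_{ii}=d_i,\qquad G\,\Omega\mathbf 1=XL\mathbf 1=(1-\lambda)Xd. \tag{A.2}$$
Multiplying $A$ by a constant leaves $\theta$ unchanged, so $X$ can be rescaled freely.

If $a\ge\max_ix_id_i$, then $aI-XL\ge\lambda XA\ge0$. Expanding the exponential gives, for $v>0$,
$$e^{-vXL}=e^{-av}e^{v(aI-XL)}\ge e^{-av}(I+v\lambda XA)\ge0. \tag{A.3}$$
All entries of $e^{-vXL}$ are positive if the network is connected. The matrix $e^{-vLX}$ is its transpose.

For two parameters $\theta_1,\theta_2$, with their matrices subscripted accordingly, define
$$\mathcal S(M)=\int_0^\infty e^{-vX_1L_1}\,M\,e^{-vL_2X_2}\,dv.$$
The integral converges because $X_kL_k$ is similar to a positive definite matrix. By (A.3), $\mathcal S$ preserves entrywise nonnegativity.

**Lemma 2 (comparison).** *Let $\theta_1,\theta_2\in\Theta$, with $\Phi=X_2-X_1\ge0$.*

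*(i) $G_2-G_1=\mathcal S(\Phi)+\mathcal S\{G_1(\Omega_1-\Omega_2)G_2\}$.*

*(ii) If $\Omega_2\preceq a^2\Omega_1$ for some $a>0$, then $d_{2i}\le a\,d_{1i}$ for all $i$.*

*Proof.* Let $\Gamma=G_2-G_1$. Since $G_1\Omega_1=X_1L_1$ and $\Omega_2G_2=L_2X_2$,
$$X_1L_1\Gamma+\Gamma L_2X_2=X_1L_1G_2-X_1+X_2-G_1L_2X_2=\Phi+G_1(\Omega_1-\Omega_2)G_2.$$
Integrating the derivative of $e^{-vX_1L_1}\Gamma e^{-vL_2X_2}$ over $v>0$ gives (i).

For (ii), note that $L_2X_1L_2\preceq L_2X_2L_2\preceq a^2L_1X_1L_1$. Hence
$$(X_1^{1/2}L_2X_1^{1/2})^2\preceq a^2(X_1^{1/2}L_1X_1^{1/2})^2.$$
The square root is operator monotone (Bhatia, 1997, Chapter V), so $L_2\preceq aL_1$. Now compare diagonals. ∎

**Lemma 3 (stability).** *Let $\theta,\theta'\in\Theta(K,n-1)$, let $\theta$ satisfy (2.2), and put $\rho=\|\Omega-\Omega'\|_R$. Then $|\lambda-\lambda'|\le C\rho$. Under the additional assumptions on $\theta$ in Theorem 3(ii),*
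$$|W-W'|_1+|V-V'|_1\le nC^\tau\rho.$$

*Proof.* Put $b=\Omega\mathbf 1\ge0$. Label the two parameters $\theta_1,\theta_2$ in either order. Rescale $A_2$ so that the diagonal $\phi$ of $\Phi=X_2-X_1$ is nonnegative and $\phi_{i_0}=0$ for some $i_0$.

All $x_{ki}$ and $d_{ki}$ then lie in $[c,C]$, and $\|L_k\|_R,\|G_k\|_R\le C$. The row sums of $X_kL_k$ are at least $c$, so (A.3) gives $\|e^{-vX_kL_k}\|_R\le e^{-cv}$. The transpose equals $X_k^{-1}e^{-vX_kL_k}X_k$, so its row sums are at most $Ce^{-cv}$. Therefore
$$\|\mathcal S(M)\|_R\le C\|M\|_R,\qquad|\mathcal S(M)|_1\le C|M|_1. \tag{A.4}$$

Since $\Omega_1\succeq cI$, we have $\Omega_2\preceq(1+C\rho)\Omega_1$. Lemma 2(ii) gives $d_{2i}\le d_{1i}+C\rho$. By (A.2), $(G_kb)_i$ differs from $(1-\lambda_k)x_{ki}d_{ki}$ by at most $C\rho$. Applying Lemma 2(i) to $b$ now yields, for every $i$,
$$0\le\{\mathcal S(\Phi)b\}_i\le(\lambda_1-\lambda_2)x_{1i}d_{1i}+C\phi_i+C\rho. \tag{A.5}$$
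Choose the labels so that $\lambda_2\ge\lambda_1$, and take $i=i_0$. This gives $|\lambda-\lambda'|\le C\rho$.

For the second claim, choose the labels so that $\theta_1=\theta$. By (2.3), $b\ge c\mathbf 1$. Restricting the integral to $v\le1$ and using (A.3), we get $\mathcal S(\Phi)b\ge cW\phi$. So (A.5) and the first claim show that $\psi=\phi+\rho\mathbf 1$ satisfies $W\psi\le C\psi$. Iterating gives $W^k\psi\le C^k\psi$. Sum over $k\le\tau$ and evaluate at $i_0$, where $\psi_{i_0}=\rho$. After enlarging $C$, this gives $\sum_j\phi_j\le nC^\tau\rho$.

By Lemma 2(i) and (A.4), $|G_2-G_1|_1$ obeys a bound of the same form. So does $|L_1-L_2|_1$, because $L_1-L_2=L_1(G_2-G_1)L_2$. The claim follows from $D=\mathrm{diag}(L)$, $W=(I-D^{-1}L)/\lambda$ and $V=D^{-2}X^{-1}$. ∎

**Lemma 4.** *Let $B$ satisfy (C2), and let $\Sigma=\sigma^2(I-B)^{-1}(I-B)^{-\top}$ with $1/K\le\sigma^2\le K$. For any $\delta>0$, suppose that $\hat\Sigma\succeq0$ and $|\hat\Sigma-\Sigma|_\infty\le\delta$. Let $\hat B$ solve (3.1) with $\nu=8K\delta$.*

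*(i) For every $B^\circ\in\mathcal R(K)$, $\ \|\hat B-B\|_F^2\le Cn\delta+C\|B-B^\circ\|_F^2$.*

*(ii) If $B=\lambda W$ as in Theorem 4(ii), then $\|\hat B-B\|_F^2\le Cns\delta^2/\gamma^2$.*

*Proof.* Write $\Delta=I-B$, $H=B-\hat B$ and $N=\Delta(\hat\Sigma-\Sigma)\Delta^\top$. Then $|N|_\infty\le4\delta\le\nu/4$.

For $B'\in\mathcal B$ and $P'\in\mathcal P$, put $H'=B-B'$. Since $\Sigma\Delta^\top=\sigma^2\Delta^{-1}$,
$$F(B',P')=n\sigma^2+\mathrm{tr}(P'N)+2\sigma^2\mathrm{tr}(\Delta^{-1}P'H')+\mathrm{tr}(P'H'\Sigma H'^\top)+R+\nu|B'|_1-\nu|P'|_1. \tag{A.6}$$
Here $R=\mathrm{tr}\{P'H'(\hat\Sigma-\Sigma)(2I-B-B')^\top\}$, so that
$$|R|\le|P'H'|_1\cdot4\delta\le\nu|H'|_1.$$

**Step I: proof of (i).** Let $d$ be the weights associated with $B^\circ$. Let $U=\mathrm{diag}(u_i)$ be proportional to $D^{-1}$ with trace $n$, so that $1/K\le u_i\le K$. Put $P=(I-B^\circ)U$.

The matrix $D(I-B^\circ)$ is symmetric and strictly diagonally dominant, so $P$ is symmetric positive definite. By (A.1), $P\in\mathcal P$ and $P\succeq K^{-2}I$.

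By the definition of $\hat B$ and (A.6),
$$F(\hat B,P)\le\max_{P'\in\mathcal P}F(B,P')\le n\sigma^2+Cn\nu.$$
On the other hand, $\Delta^{-1}P=U+\Delta^{-1}(B-B^\circ)U$, and $\mathrm{tr}(UH)=0$ because $H$ has zero diagonal. Since $\Sigma\succeq cI$, (A.6) gives
$$F(\hat B,P)\ge n\sigma^2+c\|H\|_F^2-C\|B-B^\circ\|_F\|H\|_F-Cn\nu.$$
The two displays prove (i).

**Step II: a saddle point inequality.** For (ii), take $B^\circ=B$, so that $\Delta^{-1}P=U$. By the minimax theorem, there is $\hat P\in\mathcal P$ with
$$F(\hat B,P)\le F(B',\hat P)\qquad\text{for all }B'\in\mathcal B. \tag{A.7}$$
Let $Z=\hat P-P$. Let $S$ be the common support of $\Delta$ and $P$, which has at most $2ns$ elements, and let $M_S$ denote the restriction of a matrix $M$ to $S$. As in the usual analysis of the lasso,
$$|\hat B|_1\ge|B|_1+|H|_1-2|H_S|_1,\qquad|\hat P|_1\ge|P|_1+|Z|_1-2|Z_S|_1.$$
The first inequality and (A.6) give
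$$F(\hat B,P)\ge F(B,P)+c\|H\|_F^2-2\nu|H_S|_1. \tag{A.8}$$

Let $J$ be the off-diagonal part of $\Delta^{-1}\hat P$. It is also the off-diagonal part of $\Delta^{-1}Z$. By (A.1), $\|J^\top\|_R\le2K^3$ and $|J|_1\le K^2|Z|_1$.

Take $\eta=1/(2K^4)$ and $B'=B+\eta J^\top$, which belongs to $\mathcal B$. In (A.6) with $P'=\hat P$, the terms are bounded as follows.

- The second term is at most $\mathrm{tr}(PN)+\nu|Z|_1/4$.
- The third term equals $-2\eta\sigma^2\|J\|_F^2$.
- The fourth term is at most $\eta\sigma^2\|J\|_F^2$, because $\|\hat P\|\le2K$ and $\|\Sigma\|\le\sigma^2K^3$.
- $R+\nu|B'|_1\le\nu|B|_1+2\nu\eta|J|_1\le\nu|B|_1+\nu|Z|_1/4$.

With the lower bound on $|\hat P|_1$, these yield
$$F(B',\hat P)\le F(B,P)-\eta\sigma^2\|J\|_F^2+2\nu|Z_S|_1.$$
Combining this with (A.7) and (A.8), we obtain
$$\|H\|_F^2+\|J\|_F^2\le C\nu\,(|H_S|_1+|Z_S|_1). \tag{A.9}$$

**Step III: use of the spectral gap.** Define $r\in\mathbb R^n$ by $\Delta^{-1}Z=U\,\mathrm{diag}(r)+J$. Then
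$$Z=P\,\mathrm{diag}(r)+\Delta J.$$
Since $Z$ and $P$ are symmetric, $\sum_{i,j}P_{ij}^2(r_i-r_j)^2\le4\|\Delta J\|_F^2$. Also $|P_{ij}|\ge A_{ij}/K^3$ for $i\ne j$.

Let $\bar r$ be the degree-weighted mean of $r$, and let $\tilde r=r-\bar r\mathbf 1$. The variational formula for $\gamma$ and the Cauchy–Schwarz inequality over links give
$$2\gamma\|\tilde r\|^2\le\sum_{i,j}A_{ij}(r_i-r_j)^2\le\Big\{\sum_{i,j}A_{ij}^2(r_i-r_j)^2\Big\}^{1/2}\big(4s\|\tilde r\|^2\big)^{1/2}.$$
Hence $\|\tilde r\|\le C\sqrt s\,\|J\|_F/\gamma$.

Next, $\mathrm{tr}Z=0$ gives $n\bar r=-\mathrm{tr}(\Delta J)-\sum_iu_i\tilde r_i$. So $\sqrt n|\bar r|\le C\|J\|_F+K\|\tilde r\|$. As $\gamma\le2$, it follows that $\|r\|\le C\sqrt s\,\|J\|_F/\gamma$. Therefore
$$|Z_S|_1\le2K\sqrt n\,\|r\|+\sqrt{2ns}\,\|\Delta J\|_F\le C\sqrt{ns}\,\|J\|_F/\gamma.$$
Substituting this and $|H_S|_1\le\sqrt{2ns}\,\|H\|_F$ into (A.9) proves (ii). ∎

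### Appendix B: Proof of Theorem 1

The matrix $G=\sum_{k\ge0}(\lambda W)^kD^{-1}$ is nonnegative, and $G_{ij}>0$ exactly when $i$ and $j$ lie in the same component. The same holds for $\Sigma=GX^{-1}G$. Thus $\theta$ and $\theta'$ have the same components. Treating these separately, we may assume that both networks are connected.

The common vector $b=\Omega\mathbf 1$ is nonnegative by (2.3), and nonzero because $\Omega$ is invertible. Label the parameters so that $\lambda_2\ge\lambda_1$. Rescale $A_2$ so that $\Phi=X_2-X_1\ge0$ and $x_{2i}=x_{1i}$ for some $i$. Lemma 2(ii) gives $d_{2i}\le d_{1i}$. By Lemma 2(i) and (A.2),
$$\{\mathcal S(\Phi)b\}_i=x_{1i}\{(1-\lambda_2)d_{2i}-(1-\lambda_1)d_{1i}\}\le0.$$

If $\Phi\ne0$, then every entry of $\mathcal S(\Phi)$ is positive by connectedness, so the left side is positive. Hence $X_1=X_2$, and Lemma 2(i) gives $L_1=L_2$. The diagonal of $L$ determines $D$, and its row sums then determine $\lambda$. This determines $W$ and $V=D^{-2}X^{-1}$, so $\theta=\theta'$.

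Finally, a nonpositive influence parameter makes the matrix (2.1) entrywise nonnegative, so that $\mathbf 1^\top\Omega\mathbf 1\ge\mathrm{tr}\,\Omega$. For $\theta\in\Theta$ we have instead $\mathbf 1^\top\Omega\mathbf 1=(1-\lambda)^2\mathrm{tr}V^{-1}<\mathrm{tr}V^{-1}\le\mathrm{tr}\,\Omega$. ∎

### Appendix C: Proof of Theorem 2

An injective continuous map from a connected open subset of $\mathbb R^N$ to $\mathbb R^N$ has the same local degree, $+1$ or $-1$, at every point (see Lloyd, 1978). If it is smooth, its Jacobian determinant therefore cannot take both signs. We construct a submodel on which both signs occur. Notation introduced here is local to this appendix.

**Step I: a symmetric submodel.** Divide the actors into three pairs, indexed by $j,l\in\{1,2,3\}$, and two singletons, indexed by $h,h'\in\{4,5\}$. Let $n_a$ be the size of class $a$.

Take positive numbers $w_a,z_a$ and a $5\times5$ matrix $\bar B$ with row sums $\lambda$. Require that $\bar B_{44}=\bar B_{55}=0$, that all other entries are positive, and that $w_a\bar B_{aa'}/z_a$ is symmetric in $(a,a')$.

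For distinct actors $i$ in class $a$ and $k$ in class $a'$, set $\sigma_i^{-2}=w_a/n_a$. Set $\lambda W_{ik}=\bar B_{aa'}/n_{a'}$ if $a\ne a'$, and $\lambda W_{ik}=\bar B_{aa}$ otherwise. This defines an element of $\Theta$, with $d_i=w_a/(n_az_a)$.

The matrix $\Omega$ is invariant under swapping the members of a pair. It is thus determined by its quadratic form on vectors constant on classes and on the three within-pair contrasts. These give the 18 numbers
$$\bar\Omega=(I-\bar B)^\top\mathrm{diag}(w)(I-\bar B),\qquad\omega_j=w_j(1+\bar B_{jj})^2.$$

**Step II: a weak-coupling limit.** Fix $\lambda_0=0.98$, and put $\mu=1-\lambda_0$ and $\kappa=(1+\lambda_0)/4$. Let $\xi$ consist of a real number $f$ and the positive numbers
$$w_1,w_2,w_3,\quad z_1,z_2,\quad m_4,m_5,\quad y_4,y_5,\quad e_{12},e_{13},e_{23},e_{45},\quad\beta_{hj},$$
subject to $\sum_j\beta_{hj}=\lambda_0$ for $h=4,5$. These points form a convex open set $\Xi$ of dimension 18.

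For small $\varepsilon>0$, put $\lambda=\lambda_0+\varepsilon f$, $w_h=\varepsilon m_h$, $z_3=1$ and $z_h=\mu y_h$. Write $p_{aa'}=z_a/(z_a+z_{a'})$ and $e_{lj}=e_{jl}$. For $j\ne l$ and $h\ne h'$, define
$$w_j\bar B_{jl}=\varepsilon e_{jl}p_{jl}/\mu,\qquad w_h\bar B_{hh'}=\varepsilon^2e_{45}p_{hh'},$$
$$\bar B_{hj}=\beta_{hj}(\lambda-\bar B_{hh'})/\lambda_0,\qquad w_j\bar B_{jh}=w_h\bar B_{hj}z_j/z_h.$$
Let $\bar B_{jj}$ complete the row sum. On any compact subset of $\Xi$, the requirements of Step I hold for small $\varepsilon$. Distinct $\xi$ give distinct $\theta$, since $\theta$ determines $\lambda$, $w$, $\bar B$ and hence the ratios of the $z_a$.

Define $\Psi_\varepsilon(\xi)\in\mathbb R^{18}$ by the left sides below. It is an invertible linear function of $(\bar\Omega,\omega)$. It is also a polynomial in $\varepsilon$ whose coefficients are smooth in $\xi$, and its limit $\Psi_0$ as $\varepsilon\to0$ is
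$$
\begin{aligned}
\omega_j&\to(1+\lambda_0)^2w_j,\\
\bar\Omega_{hh}/\varepsilon&\to m_h,\\
-\bar\Omega_{hj}/\varepsilon&\to m_h\beta_{hj}(1+z_j/y_h),\\
\bar\Omega_{jl}/\varepsilon&\to\textstyle\sum_hm_h\beta_{hj}\beta_{hl}-e_{jl},\\
\bar\Omega_{45}/\varepsilon^2&\to\textstyle\sum_jm_4m_5\beta_{4j}\beta_{5j}z_j^2/(\mu^2y_4y_5w_j)-e_{45},\\
\kappa\{\bar\Omega_{jj}-\mu^2\omega_j/(1+\lambda_0)^2\}/\varepsilon&\to q_j,
\end{aligned}
$$
where
$$q_j=\sum_hm_h\big(\beta_{hj}z_j/y_h+\kappa\beta_{hj}^2\big)+\sum_{l\ne j}e_{jl}p_{jl}-\mu w_jf.$$
The last limit uses the fact that $(1-x)^2-\mu^2(1+x)^2/(1+\lambda_0)^2$ vanishes at $x=\lambda_0$, with derivative $-\mu/\kappa$.

**Step III: the Jacobian of $\Psi_0$.** For fixed $(z_1,z_2,f)$, the derivative of the first 15 coordinates with respect to $w$, $m$, $(\beta,y)$ and $e$ is block triangular. The blocks for $w$, $m$ and $e$ are clearly nonsingular.

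Put $u_j=\mathrm d\log z_j$ and $u_h=\mathrm d\log y_h$, so that $u_3=0$. Holding $\beta_{hj}(1+z_j/y_h)$ fixed means that
$$\mathrm d\beta_{hj}=\beta_{hj}\frac{z_j}{y_h+z_j}(u_h-u_j),\qquad\sum_j\mathrm d\beta_{hj}=0. \tag{A.10}$$
If all $u_j$ vanish, so do $u_h$ and $\mathrm d\beta_{hj}$. Thus the remaining block is nonsingular too.

Consequently, $\det D\Psi_0$ is a nowhere vanishing continuous factor times the determinant of $(u_1,u_2,\mathrm df)\mapsto\mathrm dq$, computed with the first 15 coordinates held fixed. Under that constraint,
$$\mathrm dq_j=\sum_hm_h\Big\{(2\kappa\beta_{hj}-1)\,\mathrm d\beta_{hj}+\sum_{l\ne j}p_{jl}\,\mathrm d(\beta_{hj}\beta_{hl})\Big\}+\sum_{l\ne j}e_{jl}p_{jl}p_{lj}(u_j-u_l)-\mu w_j\,\mathrm df.$$

Let $Q$ be the $2\times2$ matrix of $(u_1,u_2)\mapsto(\mathrm dq_1,\mathrm dq_2)$. It does not involve $w$. If $w_3=1$ and $w_1,w_2\to0$, the $3\times3$ determinant tends to $-\mu\det Q$. It therefore suffices to show that $\det Q$ takes both signs, and by continuity we may do so along limits of points of $\Xi$.

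As $m_4,m_5\to0$, $Q$ tends to a proper principal submatrix of the Laplacian of a weighted triangle. This gives $\det Q>0$.

For the other sign, let $e_{jl}$, $y_h/z_1$, $z_1/z_2$ and $z_2$ tend to zero. Then $p_{jl}\to1$ for $j>l$, $p_{jl}\to0$ for $j<l$, and the fractions in (A.10) tend to one.

Let $(\beta_{51},\beta_{52},\beta_{53})\to(\lambda_0-\zeta,\zeta,0)$, put $m_5=M/\zeta$, and let $\zeta\to0$. Then $m_5\,\mathrm d\beta_{52}=-m_5\,\mathrm d\beta_{51}\to M(u_1-u_2)$. Since $1-2\kappa\lambda_0=\mu(1+\lambda_0/2)$, class 5 contributes to $Q$ the matrix
$$M\mu\begin{pmatrix}1+\lambda_0/2\\-1\end{pmatrix}\begin{pmatrix}1&-1\end{pmatrix}.$$

For class 4, take $m_4=1$ and $(\beta_{41},\beta_{42},\beta_{43})=(\beta,\beta,\lambda_0-2\beta)$ with $\beta=0.48$. Call its contribution $Q_4$. At $u_1=u_2=1$, we have $\mathrm d\beta_{41}=\mathrm d\beta_{42}=-g$, where $g=\beta(1-2\beta/\lambda_0)>0$. Hence
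$$Q_4\mathbf 1=g\,(1-2\kappa\beta,\ 1-2\kappa\beta-2\beta)^\top=g\,(0.5248,\ -0.4352)^\top.$$
Adding the first column of $Q$ to the second gives
$$\det Q=\det Q_4+M\mu g\,(0.5248-1.49\times0.4352).$$
The bracket is less than $-0.12$, so $\det Q<0$ for large $M$.

**Step IV: conclusion.** Choose two points of $\Xi$ at which $\det D\Psi_0$ has opposite signs. Take a convex open set that contains both and has compact closure in $\Xi$. For small $\varepsilon>0$, $\det D\Psi_\varepsilon$ also takes both signs on this set. Hence $\Psi_\varepsilon$ is not injective there, and two distinct parameters have the same $\Omega$. ∎

### Appendix D: Proofs of Theorems 3, 4 and 6

For Theorem 3, work on the event of Lemma 1. The definition of $\hat\theta$ gives $|\Sigma(\hat\theta)-\Sigma|_\infty\le2\delta$. Put $\hat\Omega=\Sigma(\hat\theta)^{-1}$. Then
$$\Omega-\hat\Omega=\hat\Omega\{\Sigma(\hat\theta)-\Sigma\}\Omega.$$
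Both precision matrices are symmetric with bounded absolute row sums, so $|\Omega-\hat\Omega|_\infty\le C\delta$. Each has at most $s^2+1$ nonzero entries in a row. Hence $\|\Omega-\hat\Omega\|_R\le Cs^2\delta$, and Lemma 3 gives both claims.

Theorem 4 follows from Lemmas 1 and 4 with $B^\circ=B$.

For Theorem 6, the resolvent identity gives $\|(I-B_u)^{-1}-(I-B_t)^{-1}\|_R\le K^2\|B_u-B_t\|_R$. Within the window, therefore,
$$|\mathrm{cov}(Y_u)-\mathrm{cov}(Y_t)|_\infty\le2\sigma^2K^3\|B_u-B_t\|_R\le2K^5(m/T)^\chi.$$
By Lemma 1, the window covariance is within $\delta_m$ of $\mathrm{cov}(Y_t)$ in every entry, with probability at least $1-\alpha$. Apply Lemma 4(i). ∎

### Appendix E: Proof of Theorem 5

The covariance matrices below have eigenvalues bounded away from zero and infinity. Hence the Kullback–Leibler divergence between the laws of two samples satisfies
$$\mathrm{KL}\le CT\|\Omega-\Omega'\|_F^2\le C'T\|B-B'\|_F^2. \tag{A.11}$$
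We use Fano's inequality and Assouad's lemma in their standard forms (Tsybakov, 2009, Chapter 2).

**Step I: proof of (i).** For all large $n$, there is a simple 4-regular graph on $n$ vertices whose second adjacency eigenvalue is at most $3.6$ (Friedman, 2008). Let $A_0$ be its adjacency matrix divided by 4. Put
$$k=\big\lfloor\min\{s-4,\sqrt{T/\log n}\}\big\rfloor,\qquad m=\lfloor n/(2k)\rfloor,\qquad N=k^2m.$$
Then $1\le k\le n^a$, $m\ge n^{1-a}/4$ and $nk/4\le N\le nk/2$.

Choose $k$ left groups and $k$ right groups, all disjoint and of size $m$. Let $\pi$ assign a perfect matching to each of the $k^2$ left–right pairs of groups. Let $E_\pi$ be the adjacency matrix of the resulting $N$ edges. For a small $c_0\le1$, define
$$A_\pi=A_0+c_0\sqrt{\log n/T}\,E_\pi.$$
The degrees lie in $[1,2]$ and do not depend on $\pi$. Each actor has at most $s$ links. Since $A_\pi\ge A_0$, the variational formula gives $\gamma\ge1/20$.

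A uniform matching contains $r$ prescribed disjoint edges with probability $(m-r)!/m!\le(e/m)^r$. So a uniform $\pi$ shares at least $N/2$ edges with a given one with probability at most $2^N(e/m)^{N/2}$. Greedy selection therefore gives a family $\mathcal F$ whose members pairwise share fewer than $N/2$ edges, with
$$\log|\mathcal F|\ge(N/2)\log\{m/(4e)\}\ge c_a'\,nk\log n.$$

For distinct members, $\|B-B'\|_F^2$ lies between two absolute constant multiples of $c_0^2nk\log n/T$. By (A.11), all divergences are at most $\frac18\log|\mathcal F|$ if $c_0$ is small enough in terms of $a$. Fano's inequality then gives a member for which the loss per actor is at least $c_ak\log n/T$ with probability at least $1/2$. This is the stated rate.

**Step II: proof of (ii).** Let $\ell=\max(4,\lceil T^{1/3}\rceil)$, and mark $\lfloor n/\ell\rfloor$ disjoint arcs of length $\ell$ on the cycle. Give each arc a sign. At the $p$-th actor of an arc, put $g_i=\pm c_0\ell^{-1}\sin(2\pi p/\ell)$ with that sign. Put $g_i=0$ elsewhere, and define $W_{i,i\pm1}=(1\pm g_i)/2$.

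This $W$ comes from similarities with $A_{i,i+1}/A_{i-1,i}=(1+g_i)/(1-g_i)$. These ratios multiply to one over each arc, so $A$ is well defined. For small $c_0$, its degrees can be scaled into $[1,2]$.

Up to symmetry, the nonzero entries of $\Omega$ are
$$\Omega_{ii}=1+\frac{(1+g_{i-1})^2+(1-g_{i+1})^2}{16},\qquad\Omega_{i,i+1}=-\frac{2+g_i-g_{i+1}}4,\qquad\Omega_{i-1,i+1}=\frac{1-g_i^2}{16}.$$
They depend on $g$ only through its squares and increments, which are $O(c_0\ell^{-2})$. Changing one sign thus changes $O(\ell)$ entries by $O(c_0\ell^{-2})$. By (A.11), the resulting divergence is at most $Cc_0^2T\ell^{-3}\le Cc_0^2$.

The same change moves the rows of $B$ in that arc by at least $cc_0^2/\ell$ in squared Frobenius norm. For small $c_0$, Assouad's lemma gives a choice of signs with
$$E\|\tilde B-B\|_F^2\ge cn/\ell^2\ge c'nT^{-2/3}.\qquad∎$$
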